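\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}
\title{Gradient Orbit Spaces Without Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calcut and Gompf proved that the orbit space of a generalized gradient of a Morse function is locally contractible, and that the projection onto it is a weak homotopy equivalence along which paths lift. We give short proofs of these theorems, based on the fact that the projection and the Morse function together form a topological embedding. The proofs need a weaker hypothesis on the vector field. They also show that the projection is a Serre fibration, which answers a question of Calcut and Gompf.
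\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

How much of the topology of a manifold survives when the orbits of a flow are collapsed to points? In general the quotient can look very different from the manifold, even when it is itself a manifold~\cite{cgm,gompf}. Gradient flows behave better, although their orbit spaces are seldom Hausdorff. Let $f$ be a Morse function on an $m$-manifold $M$, and let $q:M\to X$ be the projection onto the orbit space of an $f$-gradient in the sense of Pajitnov~\cite{pajitnov}. Calcut and Gompf~\cite{cg} proved that each point of $X$ is a strong deformation retract of arbitrarily small open sets whose preimages are homeomorphic to $\R^m$. They also proved that $q$ is a weak homotopy equivalence and that paths lift with both endpoints prescribed. They asked whether $q$ is a Serre fibration.

The proofs in~\cite{cg} are the only earlier ones known to us. For local contractibility, regular and critical points are treated separately. At a critical point the flow is linearized by the Hartman--Grobman theorem, and the linearizing chart is then shrunk so that no orbit returns to it. The weak equivalence follows from a theorem of McCord~\cite{mccord}. Path lifting takes the most work. A path is cut into countably many pieces, these are lifted with increasing control using Michael's selection theorem~\cite{michael}, and continuity is checked where they accumulate.

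We derive all three results from one fact, Theorem~\ref{embedding}: the map
\[
(q,f):M\to X\times\R
\]
is an embedding. It lets us slide orbits onto a level set of $f$, and level sets are locally cones. This gives local contractibility (Theorem~\ref{local}) at regular and critical points simultaneously, with no normal form for the flow. It also shows that lifting a map into $X$ amounts to choosing one continuous real function, and we write such a function down (Theorem~\ref{lifting}). Path lifting, the weak equivalence, and the Serre fibration property are then special cases (Corollary~\ref{consequences}). Beyond basic facts about flows, we quote only the Morse lemma and Brown's theorem on increasing unions of cells~\cite{brown}. The latter serves only to identify the preimages with $\R^m$.

Several ingredients have precedents. Katz uses the same embedding for nowhere vanishing gradient-like fields on compact manifolds with boundary (see, e.g.,~\cite{katz}); what matters here is that it persists at critical points. The estimate that proves this, and the retraction onto a level set, are of the kind familiar from the deformation lemmas of critical point theory~\cite{chang}. Our contraction combines radial scaling, as in~\cite{cg}, with the jump homotopy used for finite spaces~\cite{stong}. The idea of lifting by selecting a real parameter comes from~\cite{cg}, where the parameter is flow time and so is available only away from the critical points. The selection we need is a case of Michael's~\cite[Thm.~3.1$'''$]{michael} (see also~\cite{good_stares}), which we prove directly.

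Section~\ref{definitions} fixes notation and establishes the embedding. The theorems described above occupy Section~\ref{main_results}, and Section~\ref{examples} examines their scope.

\section{Definitions and Preliminaries}\label{definitions}

Fix a smooth manifold $M$ of dimension $m\geq1$. It is Hausdorff, second countable, and has empty boundary, but it need not be compact. Maps are continuous. Let $f:M\to\R$ be a Morse function with critical set $S(f)$, and let $v$ be a smooth vector field such that
\begin{equation}\label{hypothesis}
v(f)>0\quad\text{on } M-S(f).
\end{equation}
One calls $v$ an \emph{$f$-gradient} if, in addition, the points of $S(f)$ are nondegenerate minima of $v(f)$. We will not need this extra condition.

At $p\in S(f)$ the function $v(f)$ takes its minimum value $0$. Its differential $\operatorname{Hess}_pf(v(p),\cdot)$ therefore vanishes, and so $v(p)=0$. Thus each orbit is either a critical point, or a curve along which $f$ strictly increases and which $f$ maps bijectively onto an open interval.

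Multiplying $v$ by a positive function affects neither~\eqref{hypothesis} nor the orbits. We may therefore assume that $v$ is bounded in some complete Riemannian metric, so that its flow $\Phi_t$ is defined for all $t\in\R$.

Write $[x]\subset M$ for the orbit of $x$. Let $X$ be the set of orbits with the quotient topology, and let $q:M\to X$ be the projection. The map $q$ is open, because $q^{-1}(q(U))=\bigcup_t\Phi_t(U)$. Since the preimage of an open set is an open union of orbits, we also have:
\begin{equation}\label{closure}
\text{if $y\in\overline{[x]}$, then every open set containing $q(y)$ contains $q(x)$.}
\end{equation}

\begin{theorem}\label{embedding}
The map $(q,f):M\to X\times\R$ is a topological embedding.
\end{theorem}

\begin{proof}
The map is continuous and injective. Given $x\in M$ and a neighborhood $U$ of $x$, we must find an open set $O\ni q(x)$ and $\delta>0$ such that
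\begin{equation}\label{box}
\{z\in M \mid q(z)\in O,\ |f(z)-f(x)|<\delta\}\subset U.
\end{equation}
In a chart centered at $x$, choose a closed ball $\{|z|\leq2\varepsilon\}\subset U$ containing no critical point except possibly $x$. On the compact shell $\{\varepsilon\leq|z|\leq2\varepsilon\}$ we have $v(f)\geq c|v|$ for some $c>0$. Along an orbit arc crossing the shell, $f$ therefore changes by
\[
\int v(f)\,dt\ \geq\ c\int|v|\,dt\ \geq\ c\varepsilon.
\]
Put $\delta:=c\varepsilon/2$ and $O:=q(\{y\mid |y|<\varepsilon,\ |f(y)-f(x)|<\delta\})$. A point $z$ in the left side of~\eqref{box} shares its orbit with a point $y$ such that $|y|<\varepsilon$ and $|f(z)-f(y)|<c\varepsilon$. As $f$ is monotone on orbits, the arc from $y$ to $z$ cannot cross the shell. Hence $z\in U$.
\end{proof}

An \emph{open cell} will mean an open subset of $M$ homeomorphic to $\R^m$. Brown's theorem~\cite{brown} states that the union of an increasing sequence of open cells is an open cell.

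\section{Main Results}\label{main_results}

\begin{theorem}\label{local}
For every $p\in M$, the point $q(p)$ has a countable basis of open neighborhoods $Z$ such that $q(p)$ is a strong deformation retract of $Z$ and $q^{-1}(Z)$ is homeomorphic to $\R^m$. In particular, $X$ is locally contractible.
\end{theorem}

\begin{proof}
Assume $f(p)=0$. By the submersion theorem or the Morse lemma~\cite[Lemma~2.2]{milnor}, we may identify a neighborhood of $p$ with the open unit ball $B\subset\R^m$ so that $p=0$ and $f|B$ is a nonzero linear form or a nondegenerate quadratic form. Let $d\in\{1,2\}$ be its degree. Define
\[
C:=B\cap f^{-1}(0)\qquad\text{and}\qquad W:=\{x\in M\mid \overline{[x]}\cap C\neq\emptyset\}.
\]

\begin{claim}\label{retraction}
For $x\in W$, the set $\overline{[x]}\cap C$ is a single point $\pi(x)$. The set $W$ is open, and the retraction $\pi:W\to C$ is continuous.
\end{claim}

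\begin{proof}[Proof of Claim~\ref{retraction}]
Let $y,y'\in\overline{[x]}\cap C$, and choose $x_n\in[x]$ with $x_n\to y$. Then $f(x_n)\to 0=f(y')$, and $q(x_n)\to q(y')$ by~\eqref{closure}. Theorem~\ref{embedding} gives $x_n\to y'$, so $y=y'$.

Now let $y\in C$, and let $U\subset B$ be any compact neighborhood of $y$. By~\eqref{box}, $U$ contains an open neighborhood of $y$ of the form $N=q^{-1}(O)\cap\{|f|<\delta\}$. Starting at $z\in N$, follow the flow toward level $0$: forward if $f(z)<0$, and backward if $f(z)>0$. We stay in $N$ up to and including the moment when that level is reached. If it is never reached, then a half-orbit stays in $N$. Since $f$ is bounded on this half-orbit, $v(f)$ takes arbitrarily small values on it. The half-orbit thus accumulates at a critical point in the compact set $U$, and this point can only be $p$. Either way, $\overline{[z]}$ meets $C\cap U$.

Hence the open set $q^{-1}(q(N))$ lies in $W$ and is sent by $\pi$ into $U$. It contains $\pi^{-1}(y)$ by~\eqref{closure}. As $y$ and $U$ were arbitrary, $W$ is open and $\pi$ is continuous.
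\end{proof}

Being constant on orbits, $\pi$ induces a map $\bar\pi:q(W)\to C$ on the open set $q(W)$. For $0<r\leq1$, put
\[
C_r:=\{y\in C\mid |y|<r\},\qquad Z_r:=\bar\pi^{-1}(C_r),\qquad W_r:=q^{-1}(Z_r)=\pi^{-1}(C_r).
\]
Each $Z_r$ is an open neighborhood of $q(p)$. Any open set containing $q(p)$ contains $q(C_r)$ for small $r$, and then it contains $Z_r$ by~\eqref{closure}. So the sets $Z_{1/k}$, $k\geq1$, form a neighborhood basis at $q(p)$.

Since $f|B$ is homogeneous, $sC_r\subset C_r$ for $0\leq s\leq1$. Define $G:Z_r\times[0,1]\to Z_r$ by
\[
G(\zeta,s):=\begin{cases} q(2s\,\bar\pi(\zeta)) & \text{if } s\leq 1/2,\\ \zeta & \text{if } s>1/2.\end{cases}
\]
Compare $G$ with the continuous map $\Gamma(\zeta,s):=q(\min\{2s,1\}\,\bar\pi(\zeta))$. If $O\subset Z_r$ is open, then~\eqref{closure} gives
\[
G^{-1}(O)=\Gamma^{-1}(O)\cup\bigl(O\times(1/2,1]\bigr),
\]
which is open. Thus $G$ is a homotopy from the constant map at $q(p)$ to the identity, and it fixes $q(p)$ throughout. It remains to identify $W_r$.

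\begin{claim}\label{cells}
Every compact set $K\subset W_r$ lies in an open cell whose closure is a compact subset of $W_r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cells}]
We thicken the cone to a cell and stretch that cell along the orbits. Choose $0<\rho<r$ with $\pi(K)\subset C_\rho$. As $\delta\downarrow0$, the compact sets $\{y\in B\mid |y|\leq\rho,\ |f(y)|\leq\delta\}$ decrease to a subset of $C_r$. Fix $\delta>0$ for which this compact set lies in the open set $W_r$, and put
\[
E:=\{y\in B\mid\mu(y)<1\},\qquad\text{where }\mu(y):=\max\{|y|/\rho,\ |f(y)/\delta|^{1/d}\}.
\]
The function $\mu$ is continuous, positive away from $0$, and positively homogeneous of degree one. So the radial map $y\mapsto\mu(y)y/|y|$, $0\mapsto0$, is a homeomorphism from $E$ onto the open unit ball. Hence $E$ is an open cell that contains $\pi(K)$ and has compact closure in $W_r$.

For $n\geq1$, define $h_n:M\to M$ by $h_n(y):=\Phi_{nf(y)}(y)$. This is a diffeomorphism preserving each orbit. Indeed, its inverse is $g_n(x):=\Phi_\sigma(x)$, where $\sigma$ solves
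\[
\sigma+nf(\Phi_\sigma(x))=0.
\]
The left side has $\sigma$-derivative at least $1$, so the solution exists, is unique, and is smooth in $x$. Moreover,
\begin{equation}\label{estimate}
|f(g_n(x))|\leq\max\{|t|/n,\ |f(\Phi_t(x))|\}\qquad\text{for all }t\in\R.
\end{equation}
For if $f(g_n(x))>|t|/n$, then $\sigma<t$ and so $f(g_n(x))\leq f(\Phi_t(x))$. The case $f(g_n(x))<-|t|/n$ is symmetric.

It suffices to show that $K\subset h_n(E)$ for some $n$. If not, choose $x_n\in K$ with $y_n:=g_n(x_n)\notin E$, and pass to a subsequence along which $x_n\to x\in K$. By~\eqref{estimate},
\[
\limsup|f(y_n)|\leq\inf_t|f(\Phi_t(x))|=0,
\]
so $f(y_n)\to f(\pi(x))$. Also $q(y_n)=q(x_n)$ converges to $q(x)$, and hence to $q(\pi(x))$ by~\eqref{closure}. Theorem~\ref{embedding} now gives $y_n\to\pi(x)\in E$, a contradiction.
\end{proof}

Write $W_r$ as a union of compact sets $K_1,K_2,\ldots$. Starting from $E_0=\emptyset$, Claim~\ref{cells} provides open cells $E_j\supset K_j\cup\overline{E_{j-1}}$ with compact closures in $W_r$. By Brown's theorem, their union $W_r$ is homeomorphic to $\R^m$.
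\end{proof}

We turn to lifting. The next proof is independent of Theorem~\ref{local}.

\begin{theorem}\label{lifting}
Let $Y$ be a metric space, $A\subset Y$ a closed subset, and $\alpha:Y\to X$ a map. Then every map $\beta:A\to M$ with $q\circ\beta=\alpha|A$ extends to a map $\wt\alpha:Y\to M$ with $q\circ\wt\alpha=\alpha$.
\end{theorem}

\begin{proof}
Let $\ell:M\to(0,1)$ be $f$ followed by an increasing homeomorphism $\R\to(0,1)$. By Theorem~\ref{embedding}, $(q,\ell)$ is an embedding. The permissible values of $\ell(\wt\alpha(y))$ form the set
\[
J(y):=\begin{cases}\ell\bigl(q^{-1}(\alpha(y))\bigr) & \text{if } y\notin A,\\ \{\ell(\beta(y))\} & \text{if } y\in A,\end{cases}
\]
which is an open interval or a point. It suffices to find a continuous $\tau:Y\to\R$ with $\tau(y)\in J(y)$ for all $y$, since $\wt\alpha:=(q,\ell)^{-1}\circ(\alpha,\tau)$ is then the required lift.

Put $a(y):=\inf J(y)$ and $b(y):=\sup J(y)$, so that $0\leq a\leq b\leq1$. As $q$ is open and $A$ is closed, the set
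\[
\{a<t\}=\alpha^{-1}\bigl(q(\{\ell<t\})\bigr)-\{y\in A\mid\ell(\beta(y))\geq t\}
\]
is open for each $t\in\R$. Likewise $\{b>t\}$ is open. Hence $\{(y,t)\mid t\leq a(y)\}$ and $\{(y,t)\mid t\geq b(y)\}$ are closed in $Y\times\R$. Let $u$ and $w$ be the respective distance functions to these two sets in a product metric, and define the continuous function
\[
F(y,t):=\int_0^t u(y,s)\,ds-\int_t^1w(y,s)\,ds.
\]
Its $t$-derivative $u+w$ is positive unless $t=a(y)=b(y)$, so $F$ is strictly increasing in $t$. The first integral is zero for $t\leq a(y)$ and positive otherwise. The second is zero for $t\geq b(y)$ and positive otherwise. Thus $F(y,a(y))<0<F(y,b(y))$ when $a(y)<b(y)$, while $F(y,a(y))=0$ when $a(y)=b(y)$. In both cases $F(y,\cdot)$ has a unique zero $\tau(y)$, and this zero lies in $J(y)$. Finally, $\tau$ is continuous because the sets $\{\tau<t\}=\{F(\cdot,t)>0\}$ and $\{\tau>t\}=\{F(\cdot,t)<0\}$ are open.
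\end{proof}

\begin{corollary}\label{consequences}
The projection $q:M\to X$ has the following properties.
\begin{enumerate}
\item[(a)] Each path $\alpha:[0,1]\to X$ has a lift joining any given point of $q^{-1}(\alpha(0))$ to any given point of $q^{-1}(\alpha(1))$.
\item[(b)] It is a weak homotopy equivalence.
\item[(c)] It has the homotopy lifting property for all metric spaces. In particular, it is a Serre fibration.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $I=[0,1]$ and apply Theorem~\ref{lifting}. For (a), take $(Y,A)=(I,\partial I)$. For (b), fix $i\geq0$ and any base point in $M$. The pair $(S^i,\{*\})$ shows that $q$ is surjective on $\pi_i$, and the pair $(S^i\times I,\ S^i\times\partial I\cup\{*\}\times I)$ shows that it is injective. For (c), take $(T\times I,\ T\times\{0\})$ with $T$ a metric space.
\end{proof}

\begin{remark}
The proofs of Theorem~\ref{embedding}, Theorem~\ref{lifting}, and Corollary~\ref{consequences} do not use the Morse lemma. They apply to any smooth $f$ with isolated critical points, provided that $v$ satisfies~\eqref{hypothesis} and vanishes on $S(f)$.
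\end{remark}

\section{Examples and Questions}\label{examples}

\begin{example}
Hypothesis~\eqref{hypothesis} allows flows that have no hyperbolic local model. On $\R^2$, take $f=y^2-x^2$ and $v=(-2x^3,\ 2y^3-3x^2y)$. Then
\[
v(f)=4(x^2-y^2)^2+2x^2y^2
\]
is positive away from the origin, so all of Section~\ref{main_results} applies. The slope $s=y/x$ satisfies $\dot s=x^2s(2s^2-1)$. Every forward orbit starting in the open set $\{2y^2<x^2\}$ therefore converges to the origin, whereas the nonconstant orbits on the $y$-axis move away from it. Topologically, the origin is not a sink, a source, or a saddle.
\end{example}

\begin{example}
Corollary~\ref{consequences}(c) does not extend to all spaces; that is, $q$ need not be a Hurewicz fibration. Take $M=\R$, $f=x^2$, and $v=x\,d/dx$. Then $X$ has three points, and the only neighborhood of $q(0)$ is $X$ itself. So $X$ is contractible by Theorem~\ref{local}, and every map $X\to\R$ is constant. If $q$ had the homotopy lifting property for $X$, then lifting a homotopy from a constant map to the identity would produce a section of $q$, which is impossible.
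\end{example}

For $M=\R^m$, Corollary~\ref{consequences} shows that all homotopy groups of $X$ vanish. Since Theorem~\ref{lifting} cannot be applied with $Y=X$, our arguments leave the following question from~\cite{cg} unanswered.

\begin{question}
Is the orbit space of every $f$-gradient on $\R^m$ contractible?
\end{question}

\end{document}
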